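\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\dam}{\mathrm{Da}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ord}{\mathcal{O}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The exact bifurcation diagram and threshold for a bistable reaction in a stretching flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all localized steady states, and the possible fates of localized initial conditions, for the filament model of a cubic bistable reaction in a stretching flow. Cox and Gottwald approached these questions, for one compressed direction, through approximate low-dimensional models. We treat the partial differential equation itself, with any number $n$ of equally compressed directions. For every activation level $\alpha<\frac12$ we prove that there are exactly zero, one or two nontrivial steady states, according as the Damk\"ohler number lies below, at or above a critical value $\dam_c$. Every localized solution converges. Above $\dam_c$, those tending to the unstable pulse form a sharp threshold between extinction and persistence. We find $\dam_c$ to within a bounded error for $n\ge2$, and give its expansion as $\alpha\to\frac12$ for $n=1$. Finally, we show that $\dam_c$ remains the exact critical value when the stretched directions of the flow are restored.
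\end{abstract}

\section{Introduction}

A patch of reactant released into a stirred fluid is drawn out into thin sheets or tubes. Reaction and diffusion tend to thicken these filaments, while the flow compresses them. When the reaction has an activation threshold, sufficiently strong compression puts it out. This mechanism has been studied for chemical and biological tracers \cite{NHT} and for flames \cite{Kiss}. One would like to know how much stirring a filament can withstand, and which initial patches survive.

These questions are usually put to a lamellar model \cite{Ranz}, which retains only the profile across the filament. For a bistable reaction, Neufeld, Haynes and T\'el \cite{NHT} found by numerical shooting that two steady profiles appear at a critical Damk\"ohler number. Menon and Gottwald \cite{MG} approximated these profiles by test functions. Cox and Gottwald \cite{CG} made the test functions time-dependent, and obtained ordinary differential equations (ODEs) whose separatrix agrees closely with the threshold seen in simulations. Cox \cite{Cox} later applied a lamellar model to persistent localized states in a chaotic flow. All of these results are numerical or approximate. To our knowledge it has not been proved that the partial differential equation (PDE) has only two steady profiles, that they meet in a single fold, or that the threshold is sharp.

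Much more is known without a flow. Exact multiplicity for the cubic Dirichlet problem is due to Smoller and Wasserman \cite{SW} on an interval, and to Korman, Li and Ouyang \cite{KLO}, Wei \cite{Wei} and Ouyang and Shi \cite{OS} on balls. Sharp thresholds for the unstirred equation were established in \cite{Z,DM,P,MZ}. These theorems do not cover a compressive flow, which introduces an unbounded coefficient and prevents the reaction rate from being scaled out.

Here we prove that the picture suggested by the reduced models of \cite{CG} is exact for the PDE. The proof covers all $\alpha<\frac12$, including a range in which the Gaussian pulse model has no localized steady state, and it applies to tubes as well as sheets. We take the calculation of the direction of a fold from \cite{KLO}, and the test functions $ru'+\beta u$ from the work of Kwong \cite{Kwong} and from \cite{OS}. The principal new step is to control the second eigenvalue of the linearization in the presence of the flow.

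Section~\ref{s:model} sets out the model and the results. Section~\ref{s:form} gives the form of the steady states, Section~\ref{s:stab} their spectrum and Section~\ref{s:fold} their bifurcation diagram. We estimate the critical Damk\"ohler number in Section~\ref{s:dac}, treat the initial-value problem in Section~\ref{s:ivp}, and compare the model with the full flow in Section~\ref{s:full}. Two longer calculations are placed in the Appendix.

\section{The model}\label{s:model}

After scaling the diffusivity to one, the model is
\begin{equation}\label{pde}
u_t-x\cdot\nabla u=\Delta u+\dam\,f(u),\qquad f(u)=u(1-u)(u-\alpha),\qquad x\in\R^n,
\end{equation}
where $0<\alpha<1$ and $\dam>0$ is the ratio of the reaction rate to the compression rate. The case $n=1$ is the equation of \cite{CG} and describes a sheet. The case $n=2$ describes a tube in an axisymmetric three-dimensional flow. We write
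\[
r=|x|,\qquad \delta=1-2\alpha,\qquad F(u)=\int_0^uf,\qquad \A=\Delta+x\cdot\nabla .
\]

\subsection{Steady states}

By a \emph{steady state} we mean a solution $u\not\equiv0$ of
\begin{equation}\label{ss}
\A u+\dam\,f(u)=0,\qquad u\to0\ \mbox{ as }\ r\to\infty .
\end{equation}
No sign or symmetry is assumed. Eigenvalues are those of the linearization $L=\A+\dam\,f'(u)$ in $L^2(\e^{r^2/2}\dd x)$.

\begin{theorem}\label{t:ss}
Let $n\ge1$. Every steady state is positive, radial and strictly decreasing in $r$. There are none if $\alpha\ge\frac12$. If $\alpha<\frac12$, there is a number $\dam_c=\dam_c(\alpha,n)>0$ with the following properties.
\begin{enumerate}
\item[(a)] There is no steady state for $\dam<\dam_c$, exactly one for $\dam=\dam_c$, and exactly two, $V<U$, for $\dam>\dam_c$.
\item[(b)] The steady states form one smooth curve, with a nondegenerate fold at $\dam_c$.
\item[(c)] All eigenvalues of the `plateau' $U$ are negative. The `pulse' $V$ has one simple positive eigenvalue, and its other eigenvalues are negative. For $n=1$ the second eigenvalue of every steady state is exactly $-1$.
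\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:dac}
For $n\ge2$ there is a constant $C_n$ such that, for all $0<\alpha<\frac12$,
\begin{equation}\label{tube}
\frac{8(n-1)}{\delta^2}<\dam_c\le\frac{8(n-1)}{\delta^2}+C_n .
\end{equation}
For $n=1$, as $\delta\downarrow0$,
\begin{equation}\label{sheet}
\dam_c=\frac1\delta\left(\log\frac1\delta+\log\log\frac1\delta+1+\log12+o(1)\right).
\end{equation}
\end{theorem}

For comparison, the Gaussian model of \cite{CG} gives $\dam_c\approx[q(1+\alpha)^2-\alpha]^{-1}$ with $q=25/(81\sqrt2)$, which diverges at $\alpha\approx0.474$. The true critical value is finite for all $\alpha<\frac12$, and diverges at the rate (\ref{sheet}).

\subsection{Initial conditions}

We call $u_0$ \emph{localized} if it is continuous, bounded and nonnegative, with $\limsup_{r\to\infty}u_0<\alpha$. Distances between such functions are measured in the supremum norm.

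\begin{theorem}\label{t:ivp}
Every solution of (\ref{pde}) with a localized initial condition converges uniformly to $0$ or to a steady state. Suppose that $\alpha<\frac12$ and $\dam>\dam_c$. Then the basins of $0$ and $U$ are open, and two distinct initial conditions $u_0\le\tilde u_0$ cannot both lead to $V$.

Consequently, any continuous increasing family of distinct localized initial conditions that meets both basins has exactly one member leading to $V$. The smaller members lead to $0$ and the larger ones to $U$. This applies to the Gaussians $A\e^{-(wr)^2}$, $A>0$, for each fixed $w>0$.
\end{theorem}

The last statement establishes the separatrix that was computed by bisection in \cite{CG}.

We also consider the flow from which (\ref{pde}) is drawn. It has $d$ further coordinates $y$ and velocity $(-x,\Gamma y)$, where $\Gamma=\mathrm{diag}(\gamma_1,\dots,\gamma_d)$ and $\gamma_j>0$:
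\begin{equation}\label{full}
u_t-x\cdot\nabla_xu+\Gamma y\cdot\nabla_yu=\Delta_xu+\Delta_yu+\dam\,f(u).
\end{equation}
The flow is incompressible when $\sum\gamma_j=n$. Plane hyperbolic flow has $n=d=\gamma_1=1$.

\begin{theorem}\label{t:full}
Let $\alpha<\frac12$, and let $u$ solve (\ref{full}) with continuous, compactly supported $u_0\ge0$.
\begin{enumerate}
\item[(a)] If $\dam<\dam_c(\alpha,n)$, then $u\to0$ uniformly.
\item[(b)] Let $\dam>\dam_c(\alpha,n)$, and let $z_0(x)$ be a compactly supported function in the basin of $U$; such functions exist. There are $\ell_0,\sigma>0$ such that, if $u_0(x,y)\ge z_0(x)$ for $|y|\le\ell_0$, then $u-U(x)\to0$ uniformly for $x\in\R^n$, $|y|\le\e^{\sigma t}$.
\end{enumerate}
\end{theorem}

\section{Form of the steady states}\label{s:form}

\subsection{Decay and compactness}

The maximum principle and the signs of $f$ show that a steady state satisfies $0<u<1$ and $\max u>\alpha$. Let $E=\e^{-r^2/3}$, so that
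\begin{equation}\label{AE}
\A E=-\left(\tfrac23n+\tfrac29r^2\right)E .
\end{equation}
Outside a ball we have $u<\alpha$ and hence $\A u\ge0$, so $u\le CE$ by comparison. Interior estimates on balls of radius $(1+r)^{-1}$ then bound each derivative of $u$ by a polynomial times $E$. We refer to this as \emph{rapid decay}. It removes every boundary term at infinity in the integrations by parts below.

With $\rho=\e^{r^2/2}$ we have $\rho^{1/2}\A\rho^{-1/2}=\Delta-r^2/4-n/2$. Thus $L$ is self-adjoint in $L^2(\rho\dd x)$, with discrete eigenvalues $\mu_1>\mu_2\ge\cdots$, a positive principal eigenfunction $\chi$, and eigenfunctions that vanish at infinity. Since $f'(u)<0$ for large $r$, comparison with $E$ shows that an eigenfunction with eigenvalue $\mu\ge0$ decays rapidly.

Let $\Y$ be the space of continuous functions with $\|z\|=\sup|z|/E<\infty$, and let $T=(-\A)^{-1}$, which preserves positivity. With $M=(12+r^2)^{-1}$,
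\[
-\A(ME)=ME\left[\tfrac23n+\tfrac29r^2+2nM-8r^2M^2-\tfrac23r^2M\right]
\ge ME\left[\tfrac23+\tfrac19r^2\right]\ge\tfrac1{18}E .
\]
Hence $|Tz|\le18\|z\|ME$. Together with interior estimates, this shows that $T$ is compact on $\Y$. The steady states are the nonzero solutions in $\Y$ of
\begin{equation}\label{fp}
u-\dam\,Tf(u)=0 .
\end{equation}
As $f(u)\le u/4$ for $u\ge0$, they satisfy $u/E\le\frac92\dam\|u\|/(12+r^2)$. This forces $\dam\ge\frac83$. It also gives $u/E\le\frac12\|u\|$ for $r^2\ge9\dam$, so that $\alpha<\|u\|\le\e^{3\dam}$. Therefore the set
\[
\mathcal S=\{(\dam,u):u\mbox{ is a steady state}\}\subset\R\times\Y
\]
meets each region $\dam\le\mathrm{const}$ in a compact set.

\subsection{Comparison}

Put $a=\alpha/3$, and note that $f$ is strictly decreasing on $[0,a]$.

\begin{lemma}\label{l:sweep}
Consider $\Delta v+\varepsilon x\cdot\nabla v+\kappa f(v)=0$, with $\varepsilon\ge0$ and $\kappa>0$. Let $z\ge0$ be a bounded solution, and $v\ge0$ a subsolution that vanishes at infinity.
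\begin{enumerate}
\item[(i)] If $v\le z$ on $\{v\ge a\}$, then $v\le z$ everywhere.
\item[(ii)] Suppose that $v,z,\varepsilon,\kappa$ depend continuously on a parameter in a connected set, and that $v\equiv z$ never occurs. If $v\le z$ for one value of the parameter, then $v<z$ for all values.
\end{enumerate}
\end{lemma}

\begin{proof}
At a positive maximum of $v-z$ we would have $z<v<a$, and so $f(v)<f(z)$. This contradicts the differential inequality, and proves (i). In (ii) the condition $v\le z$ is closed, and implies $v<z$ by the strong maximum principle. Strict inequality persists on a large ball under small changes of the parameter, so by (i) the condition is also open.
\end{proof}

\subsection{Radial symmetry}

We use moving planes \cite{GNN}; the same drift is treated for self-similar solutions in \cite{NS}. For $\lambda\ge0$ and $x=(x_1,x')\in H_\lambda=\{x_1>\lambda\}$, let $u^\lambda(x)=u(2\lambda-x_1,x')$ and $z_\lambda=u^\lambda-u$. Then
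\begin{equation}\label{mp}
\A z_\lambda+\dam\,[f(u^\lambda)-f(u)]=2\lambda\,\partial_1u^\lambda=-\lambda\,\partial_\lambda z_\lambda .
\end{equation}
Suppose that $z_\lambda(x)$ takes a negative value on $\{\lambda\ge\lambda_0,\ x\in H_\lambda\}$. Since $z_\lambda\ge-u$, it attains a minimum there, jointly in $\lambda$ and $x$. At that point $\A z_\lambda\ge0$ and $\partial_\lambda z_\lambda\ge0$, so $f(u^\lambda)\le f(u)$ although $u^\lambda<u$. The point therefore lies in the compact set $K=\{u\ge a\}$.

It follows that $z_\lambda\ge0$ in $H_\lambda$ for all $\lambda\ge\lambda_0$, provided $\lambda_0$ is large. Let $\lambda_*\ge0$ be the least such $\lambda_0$. Then $\partial_1u\le0$ in $H_{\lambda_*}$. For $\lambda\ge\lambda_*$ with $\lambda>0$, (\ref{mp}) becomes
\[
(\A-2\lambda\partial_1)z_\lambda+\dam\,[f(u^\lambda)-f(u)]=2\lambda\,\partial_1u\le0 ,
\]
and the right-hand side does not vanish identically in $H_\lambda$. So $z_\lambda>0$ in $H_\lambda$, and Hopf's lemma gives $\partial_1u<0$ on $x_1=\lambda$. If $\lambda_*>0$, these strict inequalities keep $z_\lambda$ positive on $K\cap H_\lambda$ for $\lambda$ slightly below $\lambda_*$, which contradicts the choice of $\lambda_*$. Hence $\lambda_*=0$.

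The direction $x_1$ was arbitrary, so $u$ is radial with $u'(r)<0$ for $r>0$. It satisfies
\begin{equation}\label{rad}
u''+hu'+\dam\,f(u)=0,\qquad h(r)=\frac{n-1}{r}+r .
\end{equation}
On radial functions $L$ is symmetric with respect to the weight $\varrho=r^{n-1}\e^{r^2/2}$.

\section{Stability}\label{s:stab}

This section is devoted to the following result, which holds for every $\dam$ and every steady state.

\begin{lemma}\label{l:mu2}
We have $\mu_2<0$. If $n=1$, then $\mu_2=-1$.
\end{lemma}

Differentiation of (\ref{ss}) gives $L\,\partial_ju=-\partial_ju$, an identity familiar for Ornstein--Uhlenbeck operators \cite{FNP}. For $n=1$ the eigenfunction $u'$ has exactly one zero, so it is the second eigenfunction and the lemma is proved.

For $n\ge2$, the sign of $u'$ shows that $-1$ is the largest eigenvalue associated with spherical harmonics of degree one. Higher degrees give smaller eigenvalues. It remains to show that the second radial eigenvalue is negative.

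\subsection{Three auxiliary functions}

Let $g(u)=f(u)/u=(1-u)(u-\alpha)$, and define
\[
b=ug'(u)=u(1+\alpha-2u),\qquad \theta=-\frac{ru'}{u},\qquad Q=\frac{\Delta u}{u}=\theta-\dam\,g(u).
\]
Direct calculation from (\ref{rad}) gives
\begin{gather}
Lu=\dam\,ub,\qquad L(ru')=2\Delta u=2uQ,\label{Lid}\\
r\theta'=\theta^2-(n-2)\theta-r^2Q,\qquad rQ'=r\theta'+\dam\,b\theta,\label{theta}\\
\left(\e^{r^2/2}\Delta u\right)'=-\e^{r^2/2}u'\left[\dam\,f'(u)+2-n\right].\label{lap}
\end{gather}

Because $f'$ is a concave quadratic and $u$ is decreasing, (\ref{lap}) shows that $\e^{r^2/2}\Delta u$ first decreases, then increases and then decreases, where some of these stages may be absent. It is negative at $r=0$, and positive once $u\le\alpha$. Hence there is a radius $r_Q$ such that
\[
Q<0\ \mbox{ on }[0,r_Q),\qquad Q>0\ \mbox{ on }(r_Q,\infty).
\]
Similarly $b<0$ on $(0,r_b)$ and $b>0$ on $(r_b,\infty)$, where $u(r_b)=\frac12(1+\alpha)$. We set $r_b=0$ if $u(0)\le\frac12(1+\alpha)$.

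We claim that
\begin{equation}\label{mono}
\theta'>0\ \mbox{ on }(0,\infty)\qquad\mbox{whenever } r_b<r_Q .
\end{equation}
By (\ref{theta}), the function $\Theta=r\theta'$ satisfies
\[
\Theta'=\frac{2\theta+2-n-r^2}{r}\,\Theta-r\,(2Q+\dam\,b\theta).
\]
It is positive for small $r$, since $u''(0)<0$. On $(0,r_b]$ the forcing term is positive, so $\Theta$ stays positive. On $[r_Q,\infty)$ the forcing term is negative. If $\Theta\le0$ at some point there, it would remain negative afterwards, and $\theta$ would be bounded, contrary to the rapid decay of $u$. On $(r_b,r_Q)$ the first identity in (\ref{theta}) gives $\Theta>0$ when $n=2$. For $n\ge3$ this interval is treated in part~A of the Appendix.

\subsection{The second radial eigenvalue}

Suppose that the second radial eigenvalue $\mu$ is nonnegative. By Sturm theory its eigenfunction $\psi$ has a single zero $r_0>0$. Let $I$ be either $(0,r_0)$ or $(r_0,\infty)$, and choose the sign of $\psi$ to be positive on $I$. If $z$ is smooth, radial and rapidly decaying, with $z\ge0$ on $I$, then
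\[
\int_I\varrho\,\psi\,Lz\dd r=\mu\int_I\varrho\,\psi z\dd r+\varrho(r_0)z(r_0)|\psi'(r_0)|\ge0 .
\]
We obtain a contradiction by finding such a $z$ with $Lz<0$ on $I$.

If $r_0\le r_b$, take $z=u$ on $(0,r_0)$. If $r_0\ge r_Q$, take $z=-ru'$ on $(r_0,\infty)$. Both choices work by (\ref{Lid}).

There remains the case $r_b<r_0<r_Q$, in which (\ref{mono}) is available. Choose $\beta>0$ so that $\Phi=2Q+\beta\,\dam\,b$ vanishes at $r_0$. Clearly $\Phi<0$ on $(0,r_b]$ and $\Phi>0$ on $[r_Q,\infty)$. In between, with $b_u=1+\alpha-4u$,
\[
r\Phi'=2r\theta'+\dam\,\theta\,(2b-\beta ub_u).
\]
We show that the last bracket is positive at each zero of $\Phi$. This is clear if $b_u\le0$. At a zero we have $\beta\,\dam\,b=2\dam\,g-2\theta$, so $\beta<2g/b$. Thus, if $b_u>0$,
\[
2b-\beta ub_u>\frac{2(b^2-ugb_u)}{b}
=\frac{2u}{b}\left[(1+\alpha)u^2-4\alpha u+\alpha(1+\alpha)\right]>0 ,
\]
because the quadratic has discriminant $-4\alpha(1-\alpha)^2$. Hence $\Phi<0$ on $(0,r_0)$ and $\Phi>0$ on $(r_0,\infty)$.

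Now $z_\beta=ru'+\beta u=(\beta-\theta)u$ satisfies $Lz_\beta=u\Phi$, and $\theta$ is increasing. If $\theta(r_0)\le\beta$, take $z=z_\beta$ on $(0,r_0)$. Otherwise take $z=-z_\beta$ on $(r_0,\infty)$. This proves Lemma~\ref{l:mu2}.

\section{The saddle--node bifurcation}\label{s:fold}

The $u$-derivative of the left-hand side of (\ref{fp}) is $-TL$, a compact perturbation of the identity on $\Y$. By Lemma~\ref{l:mu2} it is invertible unless $\mu_1=0$. Away from such points, $\mathcal S$ is locally a smooth graph over $\dam$.

\subsection{Direction of a fold}

Let $\mu_1=0$, so that $L\chi=0$ with $\chi>0$ radial, and put $v=-u'>0$. All integrals in this subsection are over $0<r<\infty$. By (\ref{Lid}) we have $\int\varrho\chi\Delta u=0$, and therefore
\begin{equation}\label{trans}
\dam\int\varrho\,\chi f(u)=\int\varrho\,r\chi v>0 .
\end{equation}
Differentiating the radial equations for $u$ and $\chi$ gives
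\[
(L+h')v=0,\qquad (L+h')\chi'=\dam\,f''(u)\,v\chi ,
\]
where $L$ denotes the radial operator. Both $v$ and $\chi'$ vanish at $r=0$, so
\begin{equation}\label{orth}
\int\varrho\,f''(u)\,v^2\chi=0 .
\end{equation}

The Wronskian $W=\varrho(v\chi'-\chi v')$ satisfies $W'=\varrho h'v\chi$ and $W(\infty)=0$, where $h'=1-(n-1)/r^2$. For $n=1$ it is increasing. For $n\ge2$ it starts from zero, decreases and then increases. In both cases $W<0$ for $r>0$, so $\chi/v$ is strictly decreasing.

The function $f''(u)=2(1+\alpha)-6u$ is strictly increasing in $r$, and by (\ref{orth}) it vanishes at some $r_*$. Consequently
\begin{equation}\label{cubic}
\int\varrho\,f''(u)\chi^3=\int\varrho\,f''(u)\,v^2\chi\left[\frac{\chi^2}{v^2}-\frac{\chi^2(r_*)}{v^2(r_*)}\right]<0 .
\end{equation}

We now use the theorem of Crandall and Rabinowitz \cite[Theorem 3.2]{CR}. It states that, if the $u$-derivative of a smooth equation has a one-dimensional kernel and a range of codimension one not containing the parameter derivative, then the nearby solutions form a smooth curve tangent to the kernel. The range condition is supplied by (\ref{trans}). We obtain a curve $(\dam(\tau),u(\tau))$ with $\dam'(0)=0$ and $u_\tau(0)=\chi$. Differentiating (\ref{ss}) twice, and the eigenvalue problem once, gives
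\[
\dam''(0)=-\dam\,\frac{\int\varrho f''(u)\chi^3}{\int\varrho f(u)\chi}>0,\qquad
\mu_1'(0)=\dam\,\frac{\int\varrho f''(u)\chi^3}{\int\varrho\chi^2}<0 .
\]

Thus $\mathcal S$ is a one-dimensional manifold on which the function $\dam$ is proper and bounded below, and every critical point of $\dam$ is a nondegenerate minimum. Each component therefore has exactly one fold, from which two branches extend to $\dam=\infty$. The eigenvalue $\mu_1$ is negative on one branch, $U$, and positive on the other, $V$.

Near the fold, $U-V=(\tau_+-\tau_-)(\chi+o(1))$ in $\Y$, with $\tau_-<0<\tau_+$. Lemma~\ref{l:sweep}(i) gives $V\le U$ there, and Lemma~\ref{l:sweep}(ii) then gives $V<U$ along the whole component.

\subsection{Large Damk\"ohler number, upper branch}

We next show that there is at most one component. On a stable branch put $\varepsilon=1/\dam$ and $v_\varepsilon(X)=U(\sqrt\varepsilon X)$, so that
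\begin{equation}\label{scaled}
\Delta v_\varepsilon+\varepsilon X\cdot\nabla v_\varepsilon+f(v_\varepsilon)=0 .
\end{equation}
Since $X\cdot\nabla v_\varepsilon<0$ for $X\ne0$, each $v_\varepsilon$ is a subsolution, and not a solution, of (\ref{scaled}) with any smaller value of $\varepsilon$.

We have $\partial_\varepsilon v_\varepsilon=-\dam\,Z$, where $Z=\dam\,\partial_{\dam}U-\frac12rU'$. By (\ref{Lid}), $LZ=rU'\le0$, and since $\mu_1<0$ this gives $Z\ge0$. So as $\varepsilon\downarrow0$ the functions $v_\varepsilon$ increase, locally uniformly, to a solution $v_0\le1$ of $\Delta v_0+f(v_0)=0$.

Fix a small $\varepsilon_1$. Lemma~\ref{l:sweep}(ii) shows that $v_0$ lies above every translate of $v_{\varepsilon_1}$, so $\inf v_0\ge v_{\varepsilon_1}(0)>\alpha$. Comparison with the ODE $\dot q=f(q)$ then gives $v_0\equiv1$.

Let $\tilde v_\varepsilon$ be the stable branch of any component. It too tends to $1$, so Lemma~\ref{l:sweep}(i) gives $v_{\varepsilon_1}\le\tilde v_\varepsilon$ for all small $\varepsilon$. Applying Lemma~\ref{l:sweep}(ii) to the subsolutions $v_{\varepsilon'}$, $\varepsilon<\varepsilon'\le\varepsilon_1$, we obtain $v_\varepsilon\le\tilde v_\varepsilon$. The reverse inequality follows by symmetry, and the two components coincide.

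To complete Theorem~\ref{t:ss} we need only show that $\mathcal S$ is nonempty exactly when $\alpha<\frac12$. This is done in Section~\ref{s:bounds}.

\section{The critical Damk\"ohler number}\label{s:dac}

\subsection{Bounds for all $\alpha$}\label{s:bounds}

Let $k=\sqrt{\dam/2}$, and let $c=k\delta$, which is the speed of an unstirred planar front. Any radial function with values in $(0,1)$ can be written as $u=1/(1+\e^{\phi})$. With $m=\phi'/k$ one finds
\begin{equation}\label{logit}
\A u+\dam\,f(u)=k\,u(1-u)\,B,\qquad B=c-m'-hm+k(m^2-1)\tanh\tfrac12\phi .
\end{equation}

For a steady state $B=0$ and $m(0)=0$, so
\[
(1-m)'=h-c-\left[h-k(1+m)\tanh\tfrac12\phi\right](1-m).
\]
If $c\le\inf h=2\sqrt{n-1}$, then $1-m$ remains positive and $u\ge\mathrm{const}\cdot\e^{-kr}$, contrary to rapid decay. A steady state therefore requires $c>2\sqrt{n-1}$. This excludes $\alpha\ge\frac12$ for every $n$, and gives the lower bound in (\ref{tube}).

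For the upper bound let $n\ge2$ and $\delta>0$. We construct a subsolution whose front lies at $R=\sqrt{n-1}$, where $h$ is smallest. With $s=r/R-1\ge-1$, take
\[
\phi=kR\left(s+\tfrac14s^4\right),\qquad m=1+s^3 .
\]
Since $m=0$ at $r=0$, the resulting $u$ is $C^2$ on $\R^n$. We have
\[
m'+hm=2R+s^2\left[3/R+R(1+s+s^2)\right]\le2R+C_1s^2(2+s^3)
\]
for some $C_1=C_1(n)$. Also $m^2-1=s^3(2+s^3)$, and $\phi$ has the sign of $s$, with $|\phi|\ge\frac34kR|s|$. Hence
\[
B\ge c-2R-s^2(2+s^3)\left[C_1-k|s|\tanh\left(\tfrac38Rk|s|\right)\right].
\]
Choose $C_2$ with $C_2\tanh(\frac38RC_2)\ge C_1$. The square bracket is nonpositive when $k|s|\ge C_2$. So, provided $k\ge C_2$, we have everywhere
\[
B\ge k\delta-2R-3C_1C_2^2k^{-2}.
\]
Take $k=2R/\delta+C_3\delta$, with $C_3$ large and depending only on $n$. Then $k\ge C_2$ and $B\ge0$ for every $\delta\in(0,1)$.

By (\ref{AE}), the function $\min\{1,\e^{(R_1^2-r^2)/3}\}$ is a supersolution for large $R_1$, and it then lies above our subsolution. A steady state exists between the two. Thus
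\[
\dam_c\le2k^2\le8(n-1)\delta^{-2}+8RC_3+2C_3^2 ,
\]
which completes (\ref{tube}). The subsolution for $n=2$ also serves for $n=1$, since $m\ge0$ and $h$ is smaller. This finishes the proof of Theorem~\ref{t:ss}.

\subsection{Sheets, $\alpha\to\frac12$}

Let $n=1$, and put $\eta=1-u(0)$. In part~B of the Appendix we show that $\eta^2<\delta$ and that, uniformly over all steady states as $\delta\to0$,
\begin{equation}\label{balance}
\dam\left[\delta-3\eta^2(1+o(1))\right]=\left(1+\Ord(\sqrt\delta)\right)\log\frac4{\eta^2}+o(1).
\end{equation}
We also show there that every value $u(0)\in(0,1)$ with $F(u(0))>0$ is attained by a steady state for some $\dam$.

Write $\ell=\log(1/\delta)$ and $3\eta^2=\tau\delta/\ell$. The value $\tau=1$ is attained for small $\delta$, because $12F(u(0))=\delta-3\eta^2(1+o(1))$. For this value (\ref{balance}) gives
\[
\delta\,\dam=\frac{\log(12\ell/\delta)+o(1)}{1-(1+o(1))/\ell}=\log\frac{12\ell}\delta+1+o(1).
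\]
For an arbitrary steady state, the right-hand side of (\ref{balance}) is at least $(1-o(1))\ell$. Using $(1-\zeta)^{-1}\ge1+\zeta$ for $\zeta<1$, we find
\[
\delta\,\dam\ge\log\frac{12\ell}\delta-(1+o(1))\log\tau+(1-o(1))\tau-o(1)\ge\log\frac{12\ell}\delta+1-o(1),
\]
where the last step is minimization over $\tau>0$. These two estimates prove (\ref{sheet}), and with it Theorem~\ref{t:dac}.

\section{The initial-value problem}\label{s:ivp}

In the variable $X=\e^tx$, equation (\ref{pde}) becomes $u_t=\e^{2t}\Delta_Xu+\dam\,f(u)$. Bounded nonnegative solutions therefore exist for all time, obey the comparison principle, and depend continuously on $u_0$ in the supremum norm.

\subsection{Attraction to $0$ and $U$}

Comparison with the reaction ODE shows that $0$ attracts every solution with $\sup u_0<\alpha$.

For $U$, fix $\kappa>0$ with $3\kappa<\min\{|\mu_1|,\alpha\dam\}$, and let $\Psi=\chi+\kappa_0$ with $\kappa_0>0$ constant. Then
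\[
(L+3\kappa)\Psi=(\mu_1+3\kappa)\chi+\kappa_0\left(\dam\,f'(U)+3\kappa\right).
\]
The first term is negative, and so is the second outside a ball. For small $\kappa_0$ we therefore have
\begin{equation}\label{Psi}
L\Psi\le-3\kappa\Psi,\qquad 0<\inf\Psi\le\sup\Psi<\infty .
\end{equation}
Choose $\omega>0$ so small that
\begin{equation}\label{rem}
\dam\,|f(U+\zeta)-f(U)-f'(U)\zeta|\le\kappa|\zeta|\qquad\mbox{for }|\zeta|\le2\omega\sup\Psi .
\end{equation}
Then $U\pm\omega\e^{-\kappa t}\Psi$ are a supersolution and a subsolution. Thus $0$ and $U$ each attract a neighbourhood, and their basins are open.

\subsection{Convergence}

Let $u_0$ be localized and $M_0=\max\{1,\sup u_0\}$. Choose $q_0\in(0,\alpha)$ and $R$ such that $u_0\le q_0$ for $r\ge R$, and $R^2\ge\frac32\dam$. Let $\dot q=\dam\,f(q)$ with $q(0)=q_0$, so that $q\to0$. Since $f'\le\frac13$ on $\R$, (\ref{AE}) shows that the right-hand side of
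\begin{equation}\label{tail}
u(x,t)\le q(t)+M_0\,\e^{(R^2-r^2)/3}
\end{equation}
is a supersolution in $r>R$. The inequality holds for $r\le R$ and at $t=0$, and hence everywhere.

By (\ref{tail}) and interior estimates, the set $\Omega$ of uniform limit points of $u$ as $t\to\infty$ is nonempty and compact, and it attracts $u$. It is a union of solutions defined for all $t\in\R$ and bounded by $CE$. Estimates on cylinders of radius $(1+r)^{-1}$ and duration $(1+r)^{-2}$ show that these solutions decay rapidly, uniformly in time. The energy
\[
J(z)=\int_{\R^n}\rho\left[\tfrac12|\nabla z|^2-\dam\,F(z)\right]\dd x
\]
is therefore continuous on $\Omega$, and satisfies $\dot J=-\int\rho z_t^2\dd x$ there. So the limit points, as $t\to\pm\infty$, of each solution in $\Omega$ are equilibria belonging to $\Omega$.

If $\Omega$ contains $0$ or a stable state $U$, then $u$ converges to it. Otherwise, by Theorem~\ref{t:ss}, $\Omega$ contains just one equilibrium, which is $V$ or the steady state at the fold. Then $J$ has the same limit at both ends of every solution in $\Omega$. All these solutions are consequently stationary, and $\Omega$ is a single point.

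\subsection{The threshold}

Suppose that distinct initial conditions $u_0\le\tilde u_0$ both lead to $V$. The difference $\zeta=\tilde u-u$ is positive for $t>0$. It solves $\zeta_t=\A\zeta+c(x,t)\zeta$, where $c\to\dam\,f'(V)$ uniformly. Since $\mu_1>0$, the principal Dirichlet eigenvalue $\mu_D$ of $L$ on a large ball is positive. For large $t$, a small multiple of $\e^{\mu_Dt/2}$ times the corresponding eigenfunction is a subsolution lying below $\zeta$. This contradicts $\zeta\to0$.

Along an increasing family the limit is nondecreasing, and $0<V<U$. The two basins thus give disjoint, relatively open intervals of parameters, and exactly one parameter lies between them.

Finally, $A\e^{-(wr)^2}$ leads to $0$ when $A<\alpha$. As $A\to\infty$, the function $\min\{A\e^{-(wr)^2},U\}$ tends uniformly to $U$, so the Gaussian leads to $U$ for large $A$. This proves Theorem~\ref{t:ivp}.

\section{Comparison between the filament model and the full flow}\label{s:full}

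Solutions of (\ref{pde}) are also solutions of (\ref{full}). Hence $u$ lies below the solution of (\ref{pde}) that starts from $\sup_yu_0$. By Theorem~\ref{t:ivp}, this proves part (a) of Theorem~\ref{t:full}, and the upper bound in part (b). The basin of $U$ is open, so it contains compactly supported functions.

For the lower bound take $\kappa$, $\Psi$ and $\omega$ from (\ref{Psi}) and (\ref{rem}). Let $\gamma=\min\gamma_j$, fix an even integer $p\ge4\dam/\gamma$, and put
\[
\underline u=U(x)-\Psi(x)\,q(y,t),\qquad q=\omega\,\e^{-\kappa t}\left(1+|y/\ell_1|^p\right).
\]
Here $\ell_1$ is chosen so large that $\Delta_yq\le\kappa q$. When $\underline u$ is substituted into (\ref{full}), the left-hand side minus the right-hand side is
\[
\kappa\Psi q+qL\Psi+\Psi\left(\Delta_yq-\Gamma y\cdot\nabla_yq\right)+N\le-\kappa\Psi q-\Psi\,\Gamma y\cdot\nabla_yq+N,
\]
where $N=\dam\,[f(U)-f(U-\Psi q)-f'(U)\Psi q]$.

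For $|y|\le\ell_1$ we have $q\le2\omega$, so $N\le\kappa\Psi q$ by (\ref{rem}). For $|y|\ge\ell_1$ we have $\Gamma y\cdot\nabla_yq\ge\frac12\gamma pq\ge2\dam\,q$. Moreover $N\le2\dam\,\Psi q$ wherever $\underline u>0$, because $|f'|\le1$ on $[0,1]$. Hence $\max\{\underline u,0\}$ is a subsolution.

Choose $\ell_2$ so that $\underline u(x,y,0)\le0$ for $|y|\ge\ell_2$. Let $z$ solve (\ref{pde}) from $z_0$, and choose $t_0$ with $z(\cdot,t_0)\ge U-\frac12\omega\Psi$. Since $f'\le\frac13$, comparison gives
\[
z-u\le\e^{\dam\,t/3}(\sup z_0)\,H(y,t),
\]
where $H_t=\Delta_yH-\Gamma y\cdot\nabla_yH$ and $H(\cdot,0)$ is the indicator function of $\{|y|>\ell_0\}$. As $\ell_0\to\infty$, $H(\cdot,t_0)\to0$ uniformly on $|y|\le\ell_2$.

For large $\ell_0$ we therefore have $u(\cdot,t_0)\ge\underline u(\cdot,0)$, and so $u(\cdot,t_0+t)\ge\underline u(\cdot,t)$ for all $t\ge0$. Part (b) follows with any $0<\sigma<\kappa/p$.

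\section{Conclusions}

The bistable filament equation has exactly the structure indicated by the reduced models of Cox and Gottwald: one fold, one stable plateau, and one pulse whose basin separates extinction from persistence. This holds for every $\alpha<\frac12$, for sheets and for tubes, and without any symmetry of the initial condition. The same critical Damk\"ohler number decides whether a patch can survive in the full stretching flow.

Two quantitative points also emerge. As $\alpha\to\frac12$, a sheet needs a Damk\"ohler number of order $\delta^{-1}\log(1/\delta)$, whereas a tube needs one of order $\delta^{-2}$. For a sheet, Theorem~\ref{t:ss}(c) places the principal eigenvalue of the plateau in $(-1,0)$ for every $\dam>\dam_c$, which is consistent with the large-$\dam$ value $-1$ found in \cite{CG}.

We have not obtained closed formulae for $\dam_c$ at general $\alpha$, or for the threshold amplitude, and the reduced models remain useful for estimating both. Our count of steady states also relies on a compression rate that is constant in time and equal in all compressed directions. Whether the count survives unequal or fluctuating rates is open.

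\section*{Appendix}

\subsection*{A. Monotonicity of $\theta$ for $n\ge3$}

We use a Pohozaev function adapted to the weight, in the manner of \cite{ShW}. Let
\[
N=n+r^2,\qquad \sigma=1-\frac2N\in\left[\tfrac13,1\right),\qquad
G=\frac{2F}{u^2}=-\alpha+\tfrac23(1+\alpha)u-\tfrac12u^2 ,
\]
and define
\[
P=\varrho\left[ru'^2+(N-2)uu'+r\left(2\dam\,F-u^2\right)\right].
\]
Since $rh=N-1$, equations (\ref{rad}) and (\ref{theta}) give
\begin{gather}
P'=N\varrho\,u^2S,\qquad S=\dam\,(G-\sigma g)-1,\label{P1}\\
u^2\theta'=P/\varrho+ru^2\left[1+\dam\,(g-G)\right].\label{P2}
\end{gather}
Now $g-G=\frac16u\,[2(1+\alpha)-3u]$ is positive when $u\le\frac12(1+\alpha)$, that is, for $r>r_b$. By (\ref{P2}) it is enough to prove $P\ge0$.

Where $u\le\alpha$ we have $G<g\le0$, and so $S<0$. At a zero of $S$, therefore, $g>0$ and the quadratic
\[
\Pi(u)=G-\sigma g=-\alpha(1-\sigma)+(1+\alpha)\left(\tfrac23-\sigma\right)u+\left(\sigma-\tfrac12\right)u^2
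\]
is positive. We claim that $\Pi_u>0$ there. If $\sigma\ge\frac12$, this holds because $\Pi$ is convex and $\Pi(0)<0$. If $\frac13\le\sigma<\frac12$, then
\[
\Pi_u(u)\ge\Pi_u(1)=(1-\alpha)\sigma+\tfrac13(2\alpha-1)\ge\tfrac13\alpha .
\]
Thus $S'=\dam\,(\Pi_uu'-\sigma'g)<0$ at every zero of $S$. So $S$ changes sign at most once, from positive to negative. As $P(0)=P(\infty)=0$, (\ref{P1}) gives $P\ge0$.

\subsection*{B. The balance (\ref{balance})}

With $n=1$, $\xi=kx$ and $\varepsilon=1/\dam$, the steady equation is
\begin{equation}\label{ode}
u''+2\varepsilon\xi u'+2f(u)=0,\qquad u(0)=s=1-\eta,\qquad u'(0)=0 .
\end{equation}
Put $p=-u'$. Then
\begin{equation}\label{en}
\left(p^2+4F(u)\right)'=-4\varepsilon\xi p^2,\qquad
4F(u)=-u^2(1-u)^2+\tfrac13\delta u^2(3-2u).
\end{equation}

\paragraph{Existence for a given height.}
Let $0<s<1$ with $F(s)>0$. Consider the set of $\varepsilon\ge0$ for which the solution of (\ref{ode}) reaches zero. It is relatively open, and it contains $0$ by (\ref{en}). At a first zero $\xi_0$, integration of (\ref{ode}) gives $u'(\xi_0)=2\int_0^{\xi_0}(\varepsilon u-f(u))\dd\xi$, so the set lies in $[0,\frac14)$.

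At the supremum of this set, $u$ stays positive. Moreover $p^2+4F\ge0$ for all $\xi$, by continuity, since for $\varepsilon$ in the set this holds up to the first zero. A first turning point of $u$ would have $0<u\le\alpha$, where $F<0$. So $u$ decreases to a limit $u_\infty$.

From $(\e^{\varepsilon\xi^2}u')'=-2\e^{\varepsilon\xi^2}f(u)$ we obtain $\varepsilon\xi u'\to-f(u_\infty)$. Since $u$ is bounded, $f(u_\infty)=0$. Also $F(u_\infty)\ge0$ and $u_\infty<1$, so $u_\infty=0$ and $u$ is a steady state.

\paragraph{First estimates.}
For any steady state, (\ref{en}) gives
\begin{equation}\label{F(s)}
0<\varepsilon\int_0^\infty\xi p^2\dd\xi=F(s)\le F(1)=\tfrac1{12}\delta,\qquad 0\le p^2+4F(u)\le\tfrac13\delta .
\end{equation}
It follows that
\[
\eta^2<\delta,\qquad |p^2-u^2(1-u)^2|\le\tfrac13\delta,\qquad p^2\ge u^2\left[(1-u)^2-\delta\right].
\]
Take $\delta\le\frac1{16}$, and define the front position $\nu$ by $u(\nu)=\frac12$. For $u\le\frac12$ we have $p\ge u/3$. Hence $\int_\nu^\infty\xi p^2\dd\xi\ge\nu/24$, and (\ref{F(s)}) gives $\varepsilon\nu\le2\delta$.

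\paragraph{Position of the front.}
On $0\le\xi\le\nu$ let $y=1-u$, $Y=y(1-y)$ and $Y_0=\eta(1-\eta)$. Then
\[
p_0^2:=4\left(F(s)-F(u)\right)=Y^2-Y_0^2+2\delta\int_\eta^y\zeta(1-\zeta)\dd\zeta,\qquad
Y^2-Y_0^2\ge\tfrac18(y^2-\eta^2).
\]
The function $p_0$ increases with $y$, so (\ref{en}) gives $0\le p_0^2-p^2\le4\varepsilon\nu(y-\eta)p_0$. Therefore
\begin{equation}\label{pY}
p^2=(1+\Ord(\delta))(Y^2-Y_0^2).
\end{equation}
Writing $\mathrm{d}y=\mathrm{d}Y+2y\dd y$, we find, as $\eta\to0$,
\[
\int_\eta^{1/2}\frac{\mathrm{d}y}{\sqrt{Y^2-Y_0^2}}
=\mathrm{arccosh}\frac1{4Y_0}+\int_0^{1/2}\frac{2\dd y}{1-y}+o(1)=\log\frac2\eta+o(1).
\]
The limit of the second integral is justified because its integrand is at most $Cy/\sqrt{y^2-\eta^2}$. Thus $\nu=(1+\Ord(\delta))\log(2/\eta)+o(1)$.

\paragraph{The dissipation integral.}
With $u$ as the variable of integration,
\[
\int_0^\infty\xi p^2\dd\xi=\nu\int_0^sp\dd u+\int_0^s(\xi-\nu)\,p\dd u .
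\]
The first integral on the right is $\frac16+\Ord(\sqrt\delta)$. In the second, $p\to u(1-u)$ and $\xi-\nu\to\log[(1-u)/u]$ pointwise as $\delta\to0$. The bound $p\ge u/3$ for $u\le\frac12$, and (\ref{pY}) for $u\ge\frac12$, give $|\xi-\nu|\le C|\log(u(1-u))|$. By dominated convergence the second integral tends to
\[
\int_0^1u(1-u)\log\frac{1-u}u\dd u=0 .
\]
Finally, $12F(s)=\delta-12\int_s^1f=\delta-3\eta^2(1+o(1))$. Substitution into (\ref{F(s)}) gives (\ref{balance}). The argument applies along every sequence of steady states with $\delta\to0$, so the error terms are uniform.

\end{document}
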